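# Complements of optimal rank in free groups and in groups with boundary dynamics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Delgado and Silva proved that a finitely generated subgroup of infinite index in a free group has direct corank 1 if and only if it has join corank 1. They asked whether the two coranks always agree. We prove that they do. The equality holds much more generally, for instance for every subgroup with nonempty proper limit set in a group with a general type action on a hyperbolic space. For finitely generated subgroups of free groups we construct optimal complements that are malnormal and meet every conjugate of the subgroup trivially. Finally, we determine all pairs of coranks that occur for arbitrary subgroups of $F_n$.

## 1. Introduction

Let $H\le G$. The *join corank* $\operatorname{crk}_\vee H$ is the least number of elements that generate $G$ together with $H$. A *complement* of $H$ is a subgroup $K$ with $\langle H,K\rangle=G$ and $H\cap K=1$. If $H$ has a complement, its *direct corank* $\operatorname{crk}_\oplus H$ is the least rank of one. Clearly $\operatorname{crk}_\vee H\le \operatorname{crk}_\oplus H$. By a *free complement* we mean a complement that is a free group. Throughout, $F_n$ is free of finite rank $n\geq 2$.

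### Previous results

Let $H\le F_n$ be finitely generated. Puder [Pu] showed that $\operatorname{crk}_\vee H$ is computable. For $H$ of infinite index, Delgado and Silva [DS, §7] proved that:

* $H$ has a complement, and $\operatorname{crk}_\oplus H\le n$;
* $\operatorname{crk}_\oplus H=1$ if and only if $\operatorname{crk}_\vee H=1$.

Their closing question asks whether $\operatorname{crk}_\oplus H=\operatorname{crk}_\vee H$ for all such $H$. To my knowledge these are the best previous results, and the question has remained open.

Two related results each give one half of the definition of a complement. Kapovich [Ka] constructs malnormal subgroups of $F_n$ that meet all conjugates of $H$ trivially, but they need not generate $F_n$ with $H$. Goffer, Osin and Rybak [GOR, Proposition 2.3] multiply given isometries of a hyperbolic space by elements of a general type group $H$ to obtain a free basis of a group that does not contain $H$. That group may still meet $H$ nontrivially.

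### New results

**Theorem 1.** *Let $1\neq H\le F_n$ have an incomplete Stallings graph, finite or infinite. This includes all nontrivial finitely generated subgroups of infinite index. Then $H$ has a complement of rank $r$ if and only if $\operatorname{crk}_\vee H\le r\le\aleph_0$. In particular, $\operatorname{crk}_\oplus H=\operatorname{crk}_\vee H$.*

Both coranks of the trivial subgroup equal $n$, so this answers the question. Theorem 1 is a special case of a dynamical theorem.

Let $G$ act by homeomorphisms on an infinite Hausdorff space $Z$. The action is *minimal* if all orbits are dense. For $U,V\subseteq Z$ put
$$T(U,V)=\{g\in G: g(Z\setminus V)\subseteq U\}.$$
For $L\le G$, call $(x,y)\in Z^2$ an *$L$-pair* if $L\cap T(U,V)\ne\varnothing$ for all open $U\ni x$ and $V\ni y$. We allow $x=y$. Call $L$ *contracting* if an $L$-pair exists. One element with north–south dynamics is enough to make $L$ contracting.

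**Theorem 2.** *Let $G$ act minimally on an infinite Hausdorff space $Z$. Let $H\le G$ act non-minimally, with $\operatorname{crk}_\vee H\le\aleph_0$.*

*(a) If $H$ is contracting, then $H$ has a free complement of every rank $r$ with $\operatorname{crk}_\vee H\le r\le\aleph_0$. Hence $\operatorname{crk}_\oplus H=\operatorname{crk}_\vee H$.*

*(b) If $G$ is contracting and $H$ acts nontrivially, then $H$ has a free complement of every rank $r$ with $\operatorname{crk}_\vee H+1\le r\le\aleph_0$. Hence $\operatorname{crk}_\oplus H\le\operatorname{crk}_\vee H+1$.*

The bound in (b) is attained (Example 9). Below, $\Lambda(\cdot)$ denotes the limit set.

**Corollary 3.** *Let $G$ act isometrically on a geodesic hyperbolic space, with two loxodromic elements whose fixed pairs are disjoint. If $H\le G$ satisfies $\varnothing\ne\Lambda(H)\ne\Lambda(G)$ and $\operatorname{crk}_\vee H\le\aleph_0$, then the conclusion of Theorem 2(a) holds. In particular, it holds for every infinite quasiconvex subgroup of infinite index in a hyperbolic group.*

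Neither the space nor the action is assumed proper, and $G$ may have torsion.

In the original setting of [DS] we obtain better complements, and we obtain them efficiently. Recall that $K\le F_n$ is *malnormal* if $K\cap fKf^{-1}=1$ for all $f\notin K$.

**Theorem 4.** *Let $1\ne H\le F_n$ be finitely generated of infinite index, and let $F_n=\langle H,u_1,\dots,u_r\rangle$. Then $H$ has a malnormal complement of rank $r$ that meets every conjugate of $H$ trivially. A basis of it is computable in polynomial time from the $u_i$ and generators of $H$. For fixed $n$, such a complement of minimum rank is computable in polynomial time from generators of $H$ alone.*

For arbitrary subgroups the equality fails as badly as it can. If a proper subgroup of $F_n$ has a complement, then it has a finitely generated one, and its join corank lies between $1$ and $n$. There are no further restrictions.

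**Theorem 5.** *For all integers $j,d$ with $1\le j\le n$ and $d\geq j$, there is $H\le F_n$ with $\operatorname{crk}_\vee H=j$ and $\operatorname{crk}_\oplus H=d$.*

In particular, the bound $\operatorname{crk}_\oplus H\le n$ does not extend to all infinitely generated subgroups that have a complement.

Multiplying generators by contracting elements to reach a ping-pong configuration is an idea of Margulis and Soifer [MS], also used in [GOR]. The new point in Theorem 2(a) is to place the whole configuration outside an $H$-invariant set without adding a generator. We use $u_1$ to move $u_2$, and then use the new $u_2$ to move all the other generators, including $u_1$.

## 2. Proof of Theorem 2

The definition gives, for $a,b,u\in G$,
$$T(U,V)^{-1}=T(V,U),\qquad a\,T(U,V)\,b^{-1}=T(aU,bV),\tag{1}$$
$$uU'\cap V'=\varnothing\ \Longrightarrow\ T(U,V')\,u\,T(U',V)\subseteq T(U,V).\tag{2}$$
If $(x,y)$ is an $L$-pair, then:

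* **(P1)** $(y,x)$ and $(ax,by)$ are $L$-pairs for all $a,b\in L$. This follows from (1).
* **(P2)** If $L$ does not fix $y$, then $(x,x)$ is an $L$-pair. To see this, apply (2) with $u=1$ to the pairs $(x,y)$ and $(ay,x)$, where $a\in L$ and $ay\ne y$.
* **(P3)** A finite set not containing $y$ can be mapped into any neighbourhood of $x$ by an element of $L$.

By (P3), a contracting subgroup acts nontrivially. So the hypotheses of (a) imply those of (b).

The set of $G$-pairs is closed in $Z^2$. Hence, in both parts, (P1) and minimality show that every pair of points is a $G$-pair. It follows that $Z$ has no isolated point $z$, since no bijection maps $Z\setminus\{z\}$ into $\{z\}$.

**Lemma 6 (ping-pong).** *Let $C\ne\varnothing$ be $H$-invariant. Suppose that $v_i\in T(U_i,V_i)$, where all the sets $U_i$, $V_i$ and $C$ are pairwise disjoint. Then the $v_i$ freely generate a group that meets $H$ trivially.*

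*Proof.* By induction on length, a nonempty reduced word maps $C$ into $U_i$ if its leftmost letter is $v_i$, and into $V_i$ if that letter is $v_i^{-1}$. So it does not represent an element of $H$. ∎

**Lemma 7 (completion).** *Let $C\neq\varnothing$ be closed and $H$-invariant. Let $h\in H$ and $p,q\notin C$ be such that $p,q,hp,hq$ are distinct. Let $u_1,\dots,u_m\in G$. Then there are open sets $U\ni p$ and $V\ni q$ with the following property. For every $g\in T(U,V)$ there are*
$$v_i\in\langle g,h\rangle\, u_i\,\langle g,h\rangle\qquad(1\le i\le m)$$
*such that $g,v_1,\dots,v_m$ freely generate a group that meets $H$ trivially.*

*Proof.* If $u_ip=q$, replace $u_i$ by $hu_i$. We may thus assume that $u_ip\ne q$ for all $i$. Choose $U\ni p$ and $V\ni q$ so that $U,V,hU,hV,C$ are pairwise disjoint and $u_iU\cap V=\varnothing$ for all $i$. Put $O=U\cup V$.

Let $g\in T(U,V)$. For $k\ne0$ we have $g^khO\subseteq O$, so $g^khO\cap hO=\varnothing$. Hence the sets $g^ihO$, $i\ge1$, are pairwise disjoint subsets of $O$. Put $c_i=hg^ih$. The sets $c_iO$ are then pairwise disjoint subsets of $hO$. By (1) and (2),
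$$v_i:=c_i\,(gu_ig)\,c_i^{-1}\in T(c_iU,c_iV).$$
Now apply Lemma 6 to $g,v_1,\dots,v_m$. ∎

### Proof of (b)

Let $C$ be a nonempty proper closed $H$-invariant set. If $H$ fixes every point outside $C$, replace $C$ by one such point. In either case some $h\in H$ now moves a point outside $C$. So there is a nonempty open set $O$ such that $O,hO,C$ are pairwise disjoint.

Suppose that $G=\langle H,u_1,\dots,u_m\rangle$. Since the $u_i$ may be trivial, any finite $m\geq\operatorname{crk}_\vee H$ is possible. Apply Lemma 7 to two distinct points $p,q\in O$. The set $T(U,V)$ is nonempty because $(p,q)$ is a $G$-pair. We obtain a free complement of rank $m+1$.

For rank $\aleph_0$, write $G=\langle H,u_1,u_2,\dots\rangle$. Since $Z$ is Hausdorff without isolated points, $O$ contains pairwise disjoint nonempty open sets $O_1,O_2,\dots$. Each $O_i$ contains disjoint nonempty open sets $U_i,V_i$ with $u_iU_i\cap V_i=\varnothing$. Choose $g_i\in T(U_i,V_i)$. Then
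$$v_i:=hg_iu_ig_ih^{-1}\in T(hU_i,hV_i).$$
By Lemma 6, the $g_i$ and $v_i$ together freely generate a complement. ∎

### Proof of (a)

Rank $\aleph_0$ is covered by (b). So let $G=\langle H,u_1,\dots,u_r\rangle$ with $r$ finite. We have $r\ge1$ because $H\ne G$. We may permute or invert the $u_i$. We may also multiply any one of them, on either side, by elements of the group generated by $H$ and the others.

**Step 1. There is an $H$-pair $(x,y)$ such that $C:=\overline{Hx\cup Hy}\ne Z$, and either $x=y$ or $H$ fixes both $x$ and $y$.**

Take any $H$-pair. If $H$ fixes both of its points, we are done. Otherwise (P1) and (P2) give an $H$-pair $(x,x)$. By (P3), every nonempty closed $H$-invariant set contains $x$, and hence contains $\overline{Hx}$. Since $H$ is not minimal, $\overline{Hx}\ne Z$.

**Step 2. We may assume that $p:=u_1x\notin C$.**

By minimality, $C$ is not $G$-invariant. After permuting and inverting the generators, $u_1C\not\subseteq C$. As $C$ is closed, $u_1$ sends some point of $Hx\cup Hy$ outside $C$. Interchange $x$ and $y$ if necessary, and multiply $u_1$ on the right by an element of $H$.

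The orbit $Hp$ misses $C$ and, by (P3), accumulates at $x\in C$. So $Hp$ is infinite.

**Step 3. The case $r=1$.**

Choose disjoint open sets $O\ni p$ and $V\ni y$ with $O\cap C=\varnothing$. Take $h\in H\cap T(u_1^{-1}O,V)$ and put $v=u_1h$. Then $vO\subseteq O$, and $v$ sends the point $h^{-1}x\in C$ to $p\in O$. Hence no positive power of $v$ preserves $C$. So $\langle v\rangle$ is an infinite cyclic complement of $H$.

From now on $r\ge2$. Write $L=\langle H,u_1\rangle$.

**Step 4. We may also assume that $(p,p)$ is an $L$-pair.**

If $x=y$, this follows from (P1). If $u_1y\ne y$, it follows from (P2) and (P1).

In the remaining case $C=\{x,y\}$ and $L$ fixes $y$. Since $G$ does not fix $y$, we may assume that $u_2y\ne y$. The orbit $Lx$ contains $Hp$, so it is infinite. Choose $w\in L$ with $u_2wx\notin C$. We also have $u_2wy=u_2y\ne y$. Replace $u_2$ by $u_2w$, interchange it with $u_1$, and redefine $p$ and $L$ accordingly. Now $u_1x\notin C$ and $u_1y\ne y$, a case already treated.

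**Step 5. Construction of the complement.**

Choose $q\in Hp\setminus\{p\}$. By Step 4 and (P1), all pairs in $\{p,q\}^2$ are $L$-pairs. By (P3), some $h\in H$ maps $\{p,q\}$ into a neighbourhood of $x$ that misses $p$ and $q$. Thus $p,q,hp,hq$ are distinct. Let $U,V$ be given by Lemma 7 for the $r-1$ elements $u_1,u_3,\dots,u_r$.

Choose $z\in\{p,q\}$ with $z\ne u_2p$, and open sets $U'\ni p$ and $V'\ni z$ with $u_2U'\cap V'=\varnothing$. Take
$$w\in L\cap T(U,V'),\qquad w'\in L\cap T(U',V).$$
By (2), $g:=wu_2w'\in T(U,V)$. Since $w,w'\in\langle H,u_1\rangle$,
$$G=\langle H,g,u_1,u_3,\dots,u_r\rangle.$$
Lemma 7 gives $v_i\in\langle g,h\rangle u_i\langle g,h\rangle$ for $i\ne2$ such that $g,v_1,v_3,\dots,v_r$ freely generate a group $K$ with $K\cap H=1$. The group $\langle H,K\rangle$ contains $g$ and $h$, and hence every $u_i$ with $i\neq2$. So it equals $G$, and $K$ is a free complement of rank $r$. ∎

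## 3. Consequences and sharpness

*Proof of Corollary 3.* Let $o$ be a base point and put $Z=\Lambda(G)$. We use two standard facts [DSU, Chapters 6–7].

* $Z$ is infinite and Hausdorff, and $G$ acts minimally on it.
* A subgroup with unbounded orbits either contains a loxodromic element or is parabolic. In the parabolic case, every sequence in an orbit whose distance from $o$ tends to infinity converges to the unique limit point.

The set $\Lambda(H)$ shows that $H$ is not minimal on $Z$. The second fact gives $h_k\in H$ and $x,y\in Z$ with $h_ko\to x$ and $h_k^{-1}o\to y$. For $z\in Z$, the Gromov products satisfy
$$(h_kz\mid h_ko)_o+(z\mid h_k^{-1}o)_o=d(o,h_ko)+O(1),$$
where the error depends only on the hyperbolicity constant.

Let $V$ be a neighbourhood of $y$. For large $k$, the second term on the left is bounded uniformly in $z\in Z\setminus V$. So the first term tends to infinity uniformly, which means that $h_k\to x$ uniformly on $Z\setminus V$. Thus $(x,y)$ is an $H$-pair, and Theorem 2(a) applies.

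Finally, a hyperbolic group with an infinite subgroup of infinite index is non-elementary. An infinite quasiconvex subgroup of infinite index has nonempty proper limit set [KS]. ∎

*Proof of Theorem 1.* Let $F_n$ act on its Cayley tree. Since the Stallings graph is incomplete, some reduced word cannot be read in it from the base vertex. That word is not a prefix of any element of $H$, so $\Lambda(H)\ne\partial F_n$. Apply Corollary 3. ∎

Theorem 2(a) also applies to every infinite subgroup with proper limit set in a countable non-elementary convergence group, since infinite subgroups of convergence groups are contracting by definition. For hyperbolic 3-manifolds we can treat all finitely generated subgroups.

**Corollary 8.** *Let $G$ be the fundamental group of a complete hyperbolic 3-manifold of finite volume. If a finitely generated $H\le G$ has a complement, then $\operatorname{crk}_\oplus H=\operatorname{crk}_\vee H$.*

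*Proof.* We may assume $1\ne H\ne G$. Let $K$ be a complement. It is nontrivial and torsion-free, so $H$ has infinite index. By tameness [Ag, CG] and the covering theorem [Ca], either $\Lambda(H)\ne S^2$, or $H$ contains the kernel of an epimorphism $G_0\to\mathbb Z$ for some $G_0$ of finite index in $G$.

In the first case Corollary 3 applies. In the second, $K\cap G_0$ embeds in $\mathbb Z$. Then $K$ is torsion-free and virtually cyclic, hence cyclic, and both coranks equal $1$. ∎

Neither hypothesis on $H$ in Theorem 2(b) can be omitted. A proper finite-index subgroup of $F_n$ acts minimally on $\partial F_n$ and has no complement. The centre of $\mathrm{SL}_2(\mathbb Z)$ acts trivially on $\mathbb{RP}^1$ and has no complement. The extra generator in (b) is also necessary.

**Example 9.** Let $\Delta=\langle x,y\mid x^2,y^6,(xy)^6\rangle\le\mathrm{PSL}_2(\mathbb R)$ be the cocompact triangle group. Let $F_2$ act on the circle through the natural map $F_2\to\Delta$, and let $H$ be the preimage of $\langle x\rangle$. Theorem 2(b) applies, and $\operatorname{crk}_\vee H=1$. We claim that $\operatorname{crk}_\oplus H=2$. Since $H$ contains the kernel, it suffices to show that $\Delta=\langle x,v\rangle$ forces $v$ to have finite order.

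We use Fricke's trace identities [Go]. For $P,Q\in\mathrm{SL}_2(\mathbb C)$, the triple $(\alpha,\beta,\gamma)=(\operatorname{tr}P,\operatorname{tr}Q,\operatorname{tr}PQ)$ takes all values in $\mathbb C^3$. The trace of any word in $P,Q$ is a polynomial in $\mathbb Z[\alpha,\beta,\gamma]$. The polynomial
$$\kappa(P,Q)=\operatorname{tr}[P,Q]-2=\alpha^2+\beta^2+\gamma^2-\alpha\beta\gamma-4$$
vanishes exactly when $P$ and $Q$ have a common eigenvector. It is irreducible over $\mathbb C$ and monic in $\gamma$. Hence it divides $\kappa(P,w(P,Q))$ in $\mathbb Z[\alpha,\beta,\gamma]$ for every word $w$.

Lift $x,y,v$ to $X,Y,W\in\mathrm{SL}_2(\mathbb R)$. Then $\operatorname{tr}X=0$ and $\operatorname{tr}Y,\operatorname{tr}XY\in\{\pm\sqrt3\}$, so $\kappa(X,Y)=2$. Replacing $Q$ by $-Q$ shows that each trace polynomial is even or odd in $(\beta,\gamma)$. So all traces in $\langle X,Y\rangle$ lie in $\mathbb Z\cup\sqrt3\,\mathbb Z$.

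Up to sign, $Y$ is a word in $X$ and $W$. Therefore the rational integer
$$\kappa(X,W)=(\operatorname{tr}W)^2+(\operatorname{tr}XW)^2-4$$
divides $2$ in $\mathbb Z[\sqrt3]$, and hence in $\mathbb Z$. Thus $(\operatorname{tr}W)^2\le6$, which forces $|\operatorname{tr}W|\le2$. Since $\Delta$ is discrete and cocompact, $v$ has finite order.

## 4. Malnormal complements: proof of Theorem 4

Write $F=F_n$, and let $|w|$ denote reduced length. This section is independent of Theorem 2.

### Cancellation

Let $h\ne1$ be cyclically reduced, and let $A$ be its axis in the Cayley tree.

**(A1)** *If $f$ does not commute with $h$, then $A\cap fA$ has length less than $|h|$.*

Otherwise $fhf^{-1}$ agrees with $h$ or $h^{-1}$ at a vertex of $A\cap fA$, and so equals it. But $h$ is not conjugate to $h^{-1}$ in a free group.

It follows that the stabilizer of $A$ is the centralizer of $h$. It acts on $A$ by translations, so the translates of $A$ carry $F$-invariant orientations.

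**(A2)** *If $u$ does not commute with $h$, $b>|u|$ and $\varepsilon,\varepsilon'=\pm1$, then the reduced form of $h^{\varepsilon b}uh^{\varepsilon'b}$ begins with the first letter of $h^\varepsilon$ and ends with the last letter of $h^{\varepsilon'}$.*

Represent the three factors by consecutive geodesics, the first in $A$ and the last in $uA$. The first has $b|h|\geq|u|+|h|$ edges. By (A1), it shares fewer than $|u|+|h|$ edges with the other two. So one of its edges survives reduction, and hence its first edge does. The same argument applies at the other end.

### A word that recognizes the commensurator

Let $1\neq H\le F$ be finitely generated of infinite index. After conjugating all the data, assume that $H$ contains a cyclically reduced word $h_0\ne1$.

Let $F$ act on the right cosets of $H$, with base point $x_0=H$. The Schreier graph consists of the finite Stallings graph $\Gamma$ with trees attached [St]. So every cyclically reduced closed path lies in $\Gamma$, as does every reduced path between vertices of $\Gamma$.

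Let $Y$ be the set of cosets with finite $H$-orbit, and put
$$\widehat H=\{f\in F:x_0f\in Y\}.$$

**Lemma 10.** *(i) $\widehat H$ is a subgroup containing $H$ with finite index. If $Yf\cap Y\ne\varnothing$, then $f\in\widehat H$.*

*(ii) There is a nontrivial cyclically reduced $h\in H$ such that $h$ and $h^{-1}$ can be read in $\Gamma$ only from vertices of $Y$. Its centralizer lies in $\widehat H$.*

*Both $Y$ and $h$ are computable in polynomial time.*

*Proof.* Let $M$ be the set of reduced words in $H$ with the same first letter and the same last letter as $h_0$. These words are cyclically reduced, and $M$ is closed under concatenation. For $w\in H$ and large $b$, we have $h_0^bwh_0^b\in M$. This follows from (A2) if $w$ does not commute with $h_0$, and is clear if it does. So $M$ generates $H$ as a group.

We claim that
$$z\in Y\iff\text{every word of $M$ can be read in $\Gamma$ from $z$.}\tag{3}$$
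If $z\in Y$ and $w\in M$, then a positive power of $w$ labels a cyclically reduced closed path at $z$, which lies in $\Gamma$. Conversely, if all words of $M$ can be read from $z$, then $\{z\}\cup zM$ is finite. Each element of $M$ maps this set injectively into itself, and so permutes it. The set is therefore $H$-invariant. This proves (3). In particular, $Y$ is finite.

(i) Let $x_0f\in Y$. Then $H\cap f^{-1}Hf$ has finite index in $H$. Points of $Yf$ have finite $f^{-1}Hf$-orbits, so they have finite $H$-orbits. Thus $Yf\subseteq Y$, and $Yf=Y$ by finiteness. Hence $\widehat H$ is the setwise stabilizer of $Y$. It follows that $Y=x_0\widehat H$ and $[\widehat H:H]=|Y|$. If $x_0gf\in Y$ with $g\in\widehat H$, then $gf\in\widehat H$, so $f\in\widehat H$.

(ii) Start with $h=h_0$, and consider each vertex $z\notin Y$ of $\Gamma$ in turn. If $h$ can be read from $z$, its endpoint $zh$ is not in $Y$. By (3), we can append to $h$ a word of $M$ that cannot be read from $zh$. At the end, $h$ can be read only from vertices of $Y$. The same holds for $h^{-1}$, because $Y$ is $H$-invariant. If $f$ commutes with $h$, then $h$ labels a closed path at $x_0f$, so $x_0f\in Y$.

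The words of $M$ that cannot be read from a given vertex $z$ are accepted by an automaton of polynomial size. Its state records the last letter read, the position in $\Gamma$ reached from $x_0$, and the position reached from $z$ (or failure). Breadth-first search decides whether such a word exists and, if so, finds one of polynomial length. This computes $Y$ and $h$. ∎

### The complement

Fix $h$ as in Lemma 10. For $s\in\{\pm1,\dots,\pm r\}$ put $\sigma_s=s+5rs^2$. For $s\ne t$, the difference $\sigma_s-\sigma_t$ is nonzero and determines $(s,t)$. Indeed, its residue modulo $5r$ gives $s-t$, and then its value gives $s^2-t^2$.

**Proposition 11.** *Let $u_1,\dots,u_r\notin\widehat H$, let $b=1+\max|u_i|$, and let $N\ge9b$. Then the elements*
$$v_i=h^{N\sigma_i}\,u_i\,h^{-N\sigma_{-i}}\qquad(1\le i\le r)$$
*freely generate a malnormal subgroup $K$ that meets every conjugate of $H$ trivially.*

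*Proof.* Put $u_{-i}=u_i^{-1}$ and $v_{-i}=v_i^{-1}$. The displayed formula then also holds for negative indices. No $u_s$ commutes with $h$, by Lemma 10(ii).

*Axes and freeness.* Let $k=v_{s_1}\cdots v_{s_m}$ be a nonempty cyclically reduced word in the $v_s$. Extend $(s_i)$ periodically to $i\in\mathbb Z$. Define
$$g_0=1,\qquad g_i=g_{i-1}v_{s_i},\qquad A_i=g_iA,\qquad e_i=N(\sigma_{s_{i+1}}-\sigma_{-s_i}).$$
Then $|e_i|\ge N$, the number $e_i$ determines $(s_i,s_{i+1})$, and $A_i\ne A_{i+1}$.

Consider the bi-infinite path whose $i$-th stage starts at $g_ih^{N\sigma_{-s_i}}$, reads $h^{e_i}$ along $A_i$, and then reads $u_{s_{i+1}}$. Let $I_i\subset A_i$ be the segment obtained from the subpath $h^{e_i}$ by removing $b$ copies of $h^{\pm1}$ at each end. Replace the subpaths between consecutive segments $I_i$ by geodesics.

By (A2), the resulting path $\ell$ is reduced. The element $k$ translates it, sending $I_i$ to $I_{i+m}$. So $k\ne1$, and $\ell$ is its axis. In particular, the $v_i$ form a free basis of $K$.

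*Conjugates of $H$.* Every nontrivial element of $K$ is conjugate to a word $k$ as above. Suppose that $fkf^{-1}\in H$. The map $g\mapsto x_0fg$ sends $\ell$ to a periodic reduced path in the Schreier graph, which therefore lies in $\Gamma$. By Lemma 10(ii), the end of $I_0$ and the start of $I_1$ both map into $Y$. They are joined by a path whose label lies in $\langle h\rangle u_{s_1}\langle h\rangle$. Lemma 10(i) gives $u_{s_1}\in\widehat H$, a contradiction.

*Malnormality.* Measure lengths in units of $|h|$. The segment $I_i$ has length $|e_i|-2b\ge7b$. The gaps between consecutive segments have length at most $3b$. By (A1), a translate of $A$ other than $A_i$ meets $I_i$ in length less than $1$. Therefore:

* a translate of $A$ different from all the $A_i$ meets $\ell$ in length at most $3b+2\le5b$;
* $A_i\cap\ell$ contains $I_i$ but neither $I_{i-1}$ nor $I_{i+1}$, and its length lies in $[\,|e_i|-2b,\ |e_i|+6b\,]$.

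So the $A_i$ are exactly the translates of $A$ that meet $\ell$ in length at least $7b$, and they occur along $\ell$ in the order of their indices. Since $N$ divides $e_i$ and $N>8b$, the length of $A_i\cap\ell$ determines $|e_i|$. The direction in which $\ell$ runs along $A_i$ determines the sign of $e_i$.

Now let $fkf^{-1}=k'$ with $k,k'\in K\setminus\{1\}$. We must show that $f\in K$. After multiplying $f$ on both sides by elements of $K$, we may assume that $k$ and $k'$ are cyclically reduced in the $v_s$. Use primes for the data attached to $k'$.

The element $f$ maps $\ell$ to $\ell'$, preserving direction. By the description above, there is an integer $c$ with $fA_i=A'_{i+c}$ and $e_i=e'_{i+c}$ for all $i$. In particular, $s_1=s'_{c+1}$. Hence $(g'_c)^{-1}f$ preserves the two distinct lines $A$ and $v_{s_1}A$. A nontrivial element of $F$ preserves only one line, so $f=g'_c\in K$. ∎

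*Proof of Theorem 4.* The subgroup $\widehat H$ is proper because $H$ has infinite index. So some $u_k$ lies outside $\widehat H$. Replace each $u_i\in\widehat H$ by $u_iu_k$, and apply Proposition 11 with $N=9b$. Since $v_i\in Hu_iH$, the group $K$ is a complement.

The graph $\Gamma$ is computed in polynomial time by folding. Membership in $\widehat H$ is tested by reading a word in $\Gamma$. The words $v_i$ have polynomial length. So the construction takes polynomial time.

Finally, $\operatorname{crk}_\vee H$ equals the number of basis letters absent from $\Gamma$ plus the least number of identifications of vertex pairs after which $\Gamma$ folds to a single vertex ([Pu]; [DS, §5]). Each identification amounts to adjoining one explicit element. At most $n$ identifications are needed, so for fixed $n$ exhaustive search finds an optimal tuple $(u_i)$ in polynomial time. ∎

## 5. Prescribing both coranks: proof of Theorem 5

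We will enlarge a subgroup until all its finitely generated complements lie in conjugates of one chosen complement.

Let $\overline F=F\cup\partial F$. The closure of a subgroup $J$ in this compact space is $\overline J=J\cup\Lambda(J)$. We use the following standard facts (see [Tu] and [KS]).

* $J$ acts properly discontinuously on $\overline F\setminus\Lambda(J)$, and hence freely, since it is torsion-free.
* If $J$ and $J'$ are finitely generated, then $\Lambda(J)\cap\Lambda(J')=\Lambda(J\cap J')$.
* Each $g\ne1$ has north–south dynamics on $\overline F$, with fixed points $g^\pm$.

The points $g^+$ and $g^-$ lie in different $F$-orbits, by (A1). Also, a malnormal subgroup that contains a nontrivial power of $g$ contains $g$.

**Lemma 12.** *Let $H,K,L\le F$ be finitely generated, with $K$ malnormal and $H\cap K=H\cap L=1$. Suppose that $L$ is not contained in $hKh^{-1}$ for any $h\in H$. Then there is $g\in L\setminus\{1\}$ such that $\langle H,g^N\rangle\cap K=1$ for all large $N$.*

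*Proof.* The compact sets $\overline K$ and $\overline L$ lie in $\overline F\setminus\Lambda(H)$. By proper discontinuity, the $H$-invariant set
$$D=\Lambda(H)\cup\bigcup_{h\in H}h\overline K$$
is closed, and $h\overline K$ meets $\overline L$ for only finitely many $h\in H$, say $h_1,\dots,h_m$.

Each $L\cap h_iKh_i^{-1}$ has infinite index in $L$, since otherwise malnormality would give $L\le h_iKh_i^{-1}$. By B. H. Neumann's lemma, a group is not a finite union of subgroups of infinite index. So some $g\in L\setminus\{1\}$ lies in none of the groups $h_iKh_i^{-1}$. No nontrivial power of $g$ lies in any of them either. Hence $g^\pm\notin\Lambda(h_iKh_i^{-1})=h_i\Lambda(K)$, and so $g^\pm\notin D$.

Choose a neighbourhood $W$ of $\{g^+,g^-\}$ with $W\cap D=\varnothing$ and $hW\cap W=\varnothing$ for all $h\in H\setminus\{1\}$. For large $N$, we have $g^{Nk}(\overline F\setminus W)\subseteq W$ for all $k\ne0$.

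Any $f\in\langle H,g^N\rangle\setminus H$ can be written as
$$f=c_0\,g^{Nk_1}c_1\cdots g^{Nk_t}c_t,$$
where $t\ge1$, all $k_i\ne0$, all $c_i\in H$, and $c_1,\dots,c_{t-1}\ne1$. Applying the factors from right to left to the point $1\in D$ gives $f=f\cdot1\in c_0W$. This set misses $D$, which contains $K$. So $f\notin K$. ∎

*Proof of Theorem 5.* Let $a_1,\dots,a_n$ be a basis of $F$. If $d=j$, take $H=\langle a_{j+1},\dots,a_n\rangle$. So assume that $d>j$. In particular, $d\ge2$.

**A finite quotient.** Let $S=\mathrm{SL}_{d+1}(\mathbb F_2)$ act on the vector space with basis $e_0,\dots,e_d$. Let $E_{ik}$ be the elementary matrix that sends $e_k$ to $e_k+e_i$ and fixes the other basis vectors. Put
$$R=\langle E_{01},\dots,E_{0d}\rangle,\qquad Q=\langle E_{10},\dots,E_{d0}\rangle\cong(\mathbb Z/2)^d.$$
The relations $[E_{ik},E_{kl}]=E_{il}$, for distinct $i,k,l$, show that $S$ is perfect and that $S=\langle R,Q\rangle$. They also show that $S$ is generated by $E_{01}$ and the matrix $\pi$ that permutes the basis cyclically.

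On the other hand,
$$\langle R,Q'\rangle\ne S\quad\text{for every proper subgroup }Q'<Q.\tag{4}$$
Indeed, $Q'$ consists of the maps $e_0\mapsto e_0+w$ with $w$ in a proper subspace $W'$ of $\langle e_1,\dots,e_d\rangle$. Both $R$ and $Q'$ preserve the nonzero proper subspace $\langle e_0\rangle\oplus W'$.

**The initial pair.** Define $\varphi:F\to S$ by $a_1\mapsto\pi$, $a_2\mapsto E_{01}$, and $a_i\mapsto1$ for $i>2$. Define $\psi:F\to\mathbb Z^j$ by sending $a_1,\dots,a_j$ to a basis $t_1,\dots,t_j$ and the other $a_i$ to $0$.

Since $S$ is perfect, a subgroup of $S\times\mathbb Z^j$ that projects onto both factors is the whole group. So $(\varphi,\psi)$ is surjective. Choose $u_1,\dots,u_d\in F$ with
$$\varphi(u_i)=E_{i0},\qquad\psi(u_i)=t_{\min(i,j)}.$$
Put $P=\varphi^{-1}(R)\cap\ker\psi$. It contains the kernel of $(\varphi,\psi)$, so the same observation gives $F=\langle P,u_1,\dots,u_d\rangle$. It also contains $a_{j+1},\dots,a_n$. Since $F$ is finitely generated, there is a finitely generated $H_0\le P$ with
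$$a_{j+1},\dots,a_n\in H_0,\qquad F=\langle H_0,u_1,\dots,u_d\rangle.$$

The group $H_0$ is nontrivial because $Q\neq S$, and it has infinite index because it lies in $\ker\psi$. Its finite extension $\widehat{H}_0$ also lies in $\ker\psi$, so it contains no $u_i$. Apply Proposition 11 (conjugating, and then conjugating back) with $N$ divisible by $|S|$. We obtain a malnormal complement $K$ of $H_0$ of rank $d$, with $\varphi(K)=Q$.

**Enlarging $H_0$.** The subgroup $P'=\varphi^{-1}(R)\cap\psi^{-1}(2\mathbb Z^j)$ has finite index in $F$. List the finitely generated subgroups of $F$ as $L_1,L_2,\dots$. We construct finitely generated groups $H_0\le H_1\le\cdots\le P'$ with $H_i\cap K=1$ such that, for each $i\ge1$,
$$H_i\cap L_i\ne1\qquad\text{or}\qquad L_i\le hKh^{-1}\ \text{ for some }h\in H_i.\tag{5}$$
If (5) already holds with $H_{i-1}$ in place of $H_i$, put $H_i=H_{i-1}$. Otherwise apply Lemma 12 to $H_{i-1},K,L_i$, and put $H_i=\langle H_{i-1},g^N\rangle$, with $N$ large and $g^N\in P'$. Let $H=\bigcup_iH_i$.

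**The coranks.** The group $H$ contains $a_{j+1},\dots,a_n$ and has trivial image in the quotient $(\mathbb Z/2)^j$ of $F$. Hence $\operatorname{crk}_\vee H=j$.

The group $K$ is a complement of $H$, so $\operatorname{crk}_\oplus H\le d$. Let $L$ be any finitely generated complement. By (5), $L':=h^{-1}Lh\le K$ for some $h\in H$. Since $\langle H,L'\rangle=F$ and $\varphi(H)\le R$, we have $\langle R,\varphi(L')\rangle=S$. By (4), $\varphi(L')=Q\cong(\mathbb Z/2)^d$. So $L$ has rank at least $d$, and $\operatorname{crk}_\oplus H=d$. ∎
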